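\documentclass[prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\newcommand{\DD}{D_s^*\bar{D}_s^*}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{The $D_s^*\bar D_s^*$ cusp and the $X(4160)$ in the decay $\Lambda_b\to J/\psi\Lambda\phi$: unitarity relations without production parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the cusp at the $\DD$ threshold in $\Lambda_b\to J/\psi\Lambda\phi$ and the threshold enhancement in $\Lambda_b\to\DD\Lambda$, which have been proposed as signals of a molecular $X(4160)$. We show that unitarity ties them together through an optimal inequality which contains only coefficients of the two mass distributions. It holds for any number of coupled channels and for any strengths and phases of the $X(4140)$, the $P_{cs}(4459)$, and the background. For production through the $\DD$ loop, we obtain a lower bound on the $\DD$ rate from the $J/\psi\phi$ distribution alone. For the same mechanism we prove, with an arbitrary form factor and a finite width, that a mostly molecular state below the threshold makes the cusp a falling step and never a peak. With the nominal $X(4160)$ parameters, a peak requires a $\DD$ weight of at most $0.59$. The threshold peak predicted earlier for this decay comes from a Flatt\'e term that was not continued below the threshold.
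\end{abstract}

\maketitle

\section{INTRODUCTION}

Many of the exotic hadrons found since 2003 lie close to two-hadron thresholds, and their line shapes carry much of what can be learned about their structure~\cite{Guo:2017jvc,Guo:2019twa}. The decay $\Lambda_b\to J/\psi\Lambda\phi$, observed by the CMS Collaboration~\cite{CMS}, gives access to two such systems. The $J/\psi\Lambda$ pair can form the pentaquark candidate $P_{cs}(4459)$~\cite{LHCbPcs}. The $J/\psi\phi$ pair covers the $X(4140)$ and the $\DD$ threshold at 4224~MeV.

In Ref.~\cite{Molina}, the $X(4160)$ was described as a $\DD$ molecule with $J^{PC}=2^{++}$. Wang, Xie, Geng, and Oset proposed the cusp at the $\DD$ threshold in $B^+\to J/\psi\phi K^+$ as a signal of this picture~\cite{Wang}. Magas {\it et al.} carried the idea over to the $\Lambda_b$ decay with a unitarized amplitude~\cite{Magas}. Liu {\it et al.}~\cite{Liu} included the $P_{cs}(4459)$, and predicted both a cusp in $\Lambda_b\to J/\psi\Lambda\phi$ and an enhancement near the threshold in $\Lambda_b\to\DD\Lambda$. Their two distributions have separate arbitrary normalizations and depend on three assumed weights. The dynamics is also unsettled. The LHCb amplitude analysis favors a broad $X(4140)$~\cite{LHCb21}, and a recent coupled-channel study finds $\DD$ poles within a few MeV of the threshold~\cite{Yan}.

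The theory of cusps goes back to Wigner, Baz', and Newton~\cite{Wigner,Baz,Newton}, who related the cusp in scattering to the amplitudes of the opening channel. Cabibbo applied it to decays~\cite{Cabibbo}. Guo {\it et al.} argued within a model that a strong cusp must be consistent with the distribution in the opening channel, and that this calls for a nearby pole~\cite{GHWZ}. Dong, Guo, and Zou~\cite{DGZ} showed in the zero-range limit that, when the opening channel drives the production, the sign of the real part of the scattering length decides whether the threshold is a maximum. Cusp shapes and slopes in coupled-channel scattering have since been classified in Refs.~\cite{ZhangGuo,Sone}.

In this work we start from the same threshold expansion and derive three results which, to our knowledge, are new. The first is an inequality between the two measured distributions, Eq.~(\ref{eq:main}), with no model for the production or the interaction. The second, Eq.~(\ref{eq:norm}), bounds the relative normalization left open in Ref.~\cite{Liu}. The third, Eq.~(\ref{eq:step}), gives the shape of the cusp in terms of the pole position and the molecular weight. It extends the criterion of Ref.~\cite{DGZ} to finite range and to states that are only partly molecular, and it reverses the sign obtained in Ref.~\cite{Liu} below the threshold.

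The derivations are given in Sec.~\ref{sec:form}. In Sec.~\ref{sec:res} we apply them to the $X(4160)$, and Sec.~\ref{sec:conc} contains the conclusions.

\section{FORMALISM}
\label{sec:form}

\subsection{The $\Lambda_b\to J/\psi\Lambda\phi$ process}

Let $M=\sqrt{s}$ be the invariant mass of the system recoiling against the $\Lambda$, and let $m$ be the $D_s^*$ mass. The $D_s^*$ momentum in the pair frame is $k=\sqrt{s/4-m^2}$, with $k=i\kappa$ and $\kappa>0$ below the threshold. We denote the $S$-wave $\DD$ channel by $c$, and all other open channels, including $J/\psi\phi$, by $f$. Absorbing regular phase space factors into the amplitudes, we write the distributions $N=d\Gamma/dM$ as
\begin{equation}
N_f=\|A_f\|^2,\qquad N_c=k\,\|A_c\|^2 .
\end{equation}
The norm, with scalar product $\langle\,,\rangle$, includes the spin sums and the integration over all variables other than $M$.

We neglect the very small $D_s^*$ width and assume that no other threshold or triangle singularity sits at $M=2m$. The Coulomb force is treated at the end of Sec.~\ref{sec:open}. The $\DD$ loop is then a regular function plus the term $-ik/(8\pi M)$. Summing all insertions of this term gives
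\begin{align}
T_{cc}&=aD^{-1}, & T_{fc}&=w_fD^{-1}, \label{eq:T}\\
A_c&=D^{-1}\varphi, & A_f&=b_f+ik\,w_fD^{-1}\varphi, \label{eq:A}
\end{align}
with $D=1-ika$. Here $T=-t/(8\pi M)$ in terms of the invariant amplitude $t$, and $T_{fc}$ includes the square root of the phase space of channel $f$.

The functions $a$, $w_f$, $\varphi$, and $b_f$ collect the diagrams without any insertion. They are regular at the threshold, and so change only at $O(k^2)$. We assume no form for them. In particular, $b_f$ contains the $X(4140)$, the $P_{cs}(4459)$, and any background. Rescattering of the $\Lambda$ does not alter Eq.~(\ref{eq:A}), whose form is fixed by the discontinuity in the two-body subenergy $s$~\cite{KT}.

The $S$-wave pair has $J^{PC}=0^{++}$, $1^{+-}$, or $2^{++}$. Hence $a$ is diagonal, with entries $a_J$ that equal the complex scattering lengths at the threshold. We call the corresponding components of the source $\varphi_J$. Above the threshold, unitarity reads
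\begin{equation}
\im T_{cc}=k\,T_{cc}^\dagger T_{cc}+\sum_f T_{fc}^\dagger T_{fc}.
\end{equation}
Multiplying by $D^\dagger$ from the left and $D$ from the right, and using $D^\dagger a-a^\dagger D=2i(\im a+k\,a^\dagger a)$, we get
\begin{equation}
\sum_f w_f^\dagger w_f=\im a .
\label{eq:unit}
\end{equation}

Expanding Eq.~(\ref{eq:A}) about the threshold, we find
\begin{equation}
N_f=N_f^0+\begin{cases} c_{f+}\,k+O(k^2), & M>2m,\\ c_{f-}\,\kappa+O(\kappa^2), & M<2m,\end{cases}
\label{eq:slopes}
\end{equation}
where, with all functions taken at $M=2m$,
\begin{equation}
N_f^0=\|b_f\|^2,\qquad c_{f-}+ic_{f+}=-2\langle b_f,w_f\varphi\rangle .
\label{eq:c}
\end{equation}
The two slopes describe the cusp. It is a peak if both are negative. It is a falling step if $c_{f-}>0$ and $c_{f+}<0$.

\subsection{The $\Lambda_b\to\DD\Lambda$ process}
\label{sec:open}

Higher $\DD$ partial waves contribute to the rate only at $O(k^3)$. Since $|1-ika_J|^2=1+2k\,\im a_J+k^2|a_J|^2$, the $\DD$ distribution is
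\begin{equation}
N_c=n_1k-n_2k^2+O(k^3),
\label{eq:Nc}
\end{equation}
with
\begin{equation}
n_1=\|\varphi\|^2,\qquad n_2=2\sum_J\im a_J\,\|\varphi_J\|^2 .
\label{eq:n}
\end{equation}
The coefficient $n_2$ measures how fast $N_c$ drops relative to the phase space, and thus quantifies the threshold enhancement.

The Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:c}) gives
\begin{equation}
c_{f+}^2+c_{f-}^2\le 4N_f^0\,\|w_f\varphi\|^2,
\label{eq:CS}
\end{equation}
while Eqs.~(\ref{eq:unit}) and (\ref{eq:n}) give $\sum_f\|w_f\varphi\|^2=n_2/2$. Therefore
\begin{equation}
\boxed{\;\sum_f\frac{c_{f+}^2+c_{f-}^2}{N_f^0}\le 2n_2\;}
\label{eq:main}
\end{equation}
The sum may be restricted to any set of channels, for instance to $J/\psi\phi$ alone. Equality holds when all channels are included and each $b_f$ is parallel to $w_f\varphi$. This is realized by the mechanism of Sec.~\ref{sec:mol} with a single spin, so the constant 2 cannot be lowered.

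For $J/\psi\phi$, the vector $w_f\varphi$ lies in the $0^{++}$ and $2^{++}$ waves. One may therefore replace $N_f^0$ by its part in these waves, which removes the $1^{++}$ $X(4140)$ and tightens the bound. Moreover, $n_2\le 2n_1\max_J\im a_J$ implies
\begin{equation}
\max_J\,\im a_J\ge\frac{c_{f+}^2+c_{f-}^2}{4\,n_1N_f^0}.
\label{eq:abound}
\end{equation}
A strong cusp together with a modest $\DD$ rate thus forces a large scattering length. This is a model-independent form of the argument of Ref.~\cite{GHWZ}.

There are also bounds at finite momentum. In Eq.~(\ref{eq:A}), keep the regular functions at a fixed $M$ and replace $k$ by a complex variable $K$ with $\re K\ge0$. Define $R(K)=\|A_c(K)\|^2$, $N_c(K)=\re K\,R(K)$, and
\begin{equation}
S=\sum_f\Big[\sqrt{N_f(K)}-\sqrt{N_f(K')}\Big]^2 .
\end{equation}
The term $b_f$ cancels in the difference
\begin{equation}
A_f(K)-A_f(K')=i(K-K')\,w_fD^{-1}D'^{-1}\varphi,
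\end{equation}
where $D'=1-iK'a$. The triangle inequality and Eq.~(\ref{eq:unit}) then give
\begin{equation}
S\le|K-K'|^2\sum_J\frac{\im a_J\,\|\varphi_J\|^2}{|D_J|^2|D'_J|^2}.
\label{eq:S}
\end{equation}
For real $K=k>K'=k'\ge0$, one has $|D_J|^2-|D_J'|^2\ge2(k-k')\,\im a_J$, so that
\begin{equation}
S\le\tfrac12(k-k')\,[R(k')-R(k)].
\label{eq:fin1}
\end{equation}
For complex arguments, the identity
\begin{equation}
|1-iK'a_J|^2-|1+iK'^*a_J|^2=4\,\re K'\,\im a_J
\end{equation}
shows that $\im a_J/|D_J'|^2\le1/(4\,\re K')$. Inserting this in Eq.~(\ref{eq:S}), we obtain
\begin{equation}
N_c(K)\ge\frac{4\,\re K\,\re K'}{|K-K'|^2}\,S .
\label{eq:fin2}
\end{equation}
Equations~(\ref{eq:fin1}) and (\ref{eq:fin2}) are exact at fixed $M$. They relate distributions measured at two masses above the threshold to the extent that the regular functions are constant between them, which is the leading order used in Ref.~\cite{DGZ}. Equation~(\ref{eq:main}) does not need this approximation.

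The complex variable accommodates the Coulomb attraction of the $D_s^{*+}D_s^{*-}$ pair. In the Coulomb-modified effective range theory~\cite{Bethe,Kong}, Eq.~(\ref{eq:A}) holds with $k$ replaced by
\begin{equation}
K=\frac{\pi\alpha m}{1-e^{-2\pi\eta}}+i\alpha m\,[\re\psi(i\eta)-\ln\eta],
\label{eq:coul}
\end{equation}
and $N_c=\re K\,\|A_c\|^2$. Here $\alpha$ is the fine structure constant, $\eta=\alpha m/(2k)$, and $\psi$ is the digamma function. Thus Eq.~(\ref{eq:fin2}) applies directly. Equation~(\ref{eq:main}) is also unchanged, provided that $c_{f+}$ and $c_{f-}$ are read as the coefficients of $\re K$ and $\im K$ in $N_f$, and $-n_2$ as that of $\re K$ in $R$. The slopes below are meant in this sense.

\subsection{The molecular $X(4160)$}
\label{sec:mol}

We now specialize to the production mechanism of Refs.~\cite{Wang,Magas,Liu}. The weak decay creates $\DD$ with a regular strength $P$, and the pair rescatters into $f$. For one spin $J$, the on-shell factorized Bethe--Salpeter equation gives, up to regular factors,
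\begin{equation}
A_c=\frac{P}{1-VG},\qquad A_f^L=\frac{P\,G\,V_f}{1-VG}.
\label{eq:loopamp}
\end{equation}
The complex functions $V(s)$ and $V_f(s)$ result from eliminating all other channels and any bare states, and they are regular at $s=4m^2$. Arbitrary amplitudes that do not interfere with $A_f^L$ may be added. This is how the $X(4140)$ and the $P_{cs}(4459)$ enter in Ref.~\cite{Liu}.

We allow any loop function of the form
\begin{equation}
G(s)=-\int_0^\infty\frac{d\sigma(\epsilon)}{\epsilon+4m^2-s},\qquad d\sigma\ge0,
\label{eq:G}
\end{equation}
with the physical phase space near $\epsilon=0$ and with finite $g_0=-G(4m^2)$. This covers sharp cutoffs and smooth form factors. Near the threshold,
\begin{equation}
G=-g_0\left[1+\frac{ik}{\kappa_0}+O(k^2)\right],\qquad \kappa_0=16\pi m\,g_0 .
\end{equation}

We drop the label $f$ on the slopes, put $N_L=\|A_f^L\|^2$ at the threshold, and define $\hat c_\pm=c_\pm/N_L$ and $z=-1/V(4m^2)$. From $\partial\ln A_f^L/\partial G=1/[G(1-VG)]$ we find
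\begin{align}
\hat c_-+i\hat c_+&=\frac{2}{\kappa_0}\,\frac{z}{g_0-z}=-2\left(a_J+\frac1{\kappa_0}\right)\label{eq:chat}\\
&=\frac{2}{\kappa_0}\,\frac{g_0z-|z|^2}{|g_0-z|^2},\label{eq:chat2}
\end{align}
where we used $a_J=-V/[16\pi m(1-VG)]$ at the threshold.

First we consider the relative normalization. Let $B_f\le1$ be the share of channel $f$ in $\im a_J$, so that $\|w_f\varphi\|^2=B_f\,n_1\im a_J$. Both $A_f^L$ and $w_f\varphi$ are proportional to $V_fP$, so Eq.~(\ref{eq:CS}) is an equality with $N_f^0$ replaced by $N_L$. Equation~(\ref{eq:chat}) gives $c_+=-2N_L\im a_J\le0$. Eliminating $N_L\im a_J$, we obtain
\begin{equation}
(c_++B_fn_1)^2+c_-^2=(B_fn_1)^2 .
\label{eq:circle}
\end{equation}
If several spins are produced, their slopes and their $n_1$ add. By the triangle inequality, the total $(c_+,c_-)$ lies in the disk with center $(-r,0)$ and radius $r=\sum_JB_{f,J}\,n_{1,J}\le n_1$. Hence
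\begin{equation}
\boxed{\;n_1\ge\frac{c_+^2+c_-^2}{2|c_+|}\;}
\label{eq:norm}
\end{equation}
The right-hand side is measured in $\Lambda_b\to J/\psi\Lambda\phi$ alone, and no noninterfering contribution affects it.

Next we turn to the shape of the cusp for a single spin. Suppose that $1-VG$ vanishes at $s_X=M_X^2-iM_X\Gamma_X$ with $M_X<2m$. For a quasibound state, $G(s_X)$ is given by Eq.~(\ref{eq:G}) itself, while $V$ is continued through the cuts of the open channels. We define
\begin{gather}
x=4m^2-s_X=|x|e^{i\theta},\qquad 0\le\theta<\pi/2,\\
g=-G(s_X)=\int\frac{d\sigma}{\epsilon+x},\qquad \nu=\int\frac{d\sigma}{|\epsilon+x|^2},\\
\lambda=\frac{V^{-1}(4m^2)-V^{-1}(s_X)}{x},\qquad \mathcal X=\frac{\nu}{\nu+|\lambda|}.
\label{eq:X}
\end{gather}
The pole condition $V^{-1}(s_X)=-g$ then reads, without approximation,
\begin{equation}
z=g-\lambda x .
\end{equation}

We call $\mathcal X$ the molecular weight. It equals 1 for an energy-independent $V$. For a bare state, $V=h^2/(s-s_0)$ with real $h$ and complex $s_0$, the eigenvector has the component 1 on the bare state and $-h/(\epsilon+x)$ on the $\DD$ continuum. Since $\lambda=1/h^2$, $\mathcal X$ is then exactly the $\DD$ probability, and for zero width it is Weinberg's compositeness~\cite{Weinberg}. For a general $V$, Eq.~(\ref{eq:X}) is our definition.

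Set $\delta=\nu|x|\cos\theta$ and $\ell=|\lambda x|$. The Cauchy--Schwarz inequality gives
\begin{equation}
|g|^2\le\int\frac{d\sigma}{\epsilon}\int\frac{\epsilon\,d\sigma}{|\epsilon+x|^2}=g_0(\re g-\delta).
\end{equation}
Thus $\Delta\equiv g_0\re g-|g|^2\ge g_0\delta$, and
\begin{equation}
0\le|g_0-2g|^2=g_0^2-4\Delta\le g_0^2-4g_0\delta\le(g_0-2\delta)^2 .
\end{equation}
This shows that $g_0\ge4\delta$ and $|g_0-2g|\le g_0-2\delta$. For $\ell<\delta$ it follows that
\begin{align}
g_0\re z-|z|^2&=\Delta-\re[(g_0-2g^*)\lambda x]-\ell^2\nonumber\\
&\ge g_0\delta-(g_0-2\delta)\ell-\ell^2\nonumber\\
&=g_0(\delta-\ell)+\ell(2\delta-\ell)\nonumber\\
&\ge g_0(\delta-\ell)>0 .
\end{align}
In addition, $\im g=-\nu|x|\sin\theta$ gives $|\im z|\le\nu|x|\sin\theta+\ell$.

We insert both estimates in Eq.~(\ref{eq:chat2}) and use $\ell/(\nu|x|)=(1-\mathcal X)/\mathcal X$. The condition $\ell<\delta$ becomes
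\begin{equation}
\mathcal X>\mathcal X_*=\frac{1}{1+\cos\theta}.
\label{eq:Xstar}
\end{equation}
Under this condition $c_->0$, and
\begin{equation}
\boxed{\;c_-\ge\frac{\mathcal X(1+\cos\theta)-1}{1-\mathcal X(1-\sin\theta)}\;|c_+|\;}
\label{eq:step}
\end{equation}
Since $c_+\le0$, the distribution falls as $M$ passes through the threshold. The form factor has dropped out of the bound. For a pure molecule it reads $c_-\ge|c_+|\cot\theta$.

Finally, let $A_f=A_f^L+d$, where $d$ is an interfering amplitude without any $\DD$ loop. Rescattering of $d$ into $\DD$ only redefines $P$. With $\varrho=\|d\|/\|A_f^L\|$ at the threshold, the interference changes $c_-$ by at most $\varrho N_L(\hat c_+^2+\hat c_-^2)^{1/2}$, where $\hat c_\pm$ are the values of Eq.~(\ref{eq:chat}). The sign $c_->0$ therefore survives, for any relative phase, as long as
\begin{equation}
\varrho<\varrho_*=\hat c_-/(\hat c_+^2+\hat c_-^2)^{1/2}.
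\label{eq:rho}
\end{equation}

\section{RESULTS AND DISCUSSIONS}
\label{sec:res}

All the numbers in this section follow from the closed expressions shown. We take $m=2112.2$~MeV and $M_X=4156$~MeV. For the width we use $\Gamma_X=139^{+110}_{-60}$~MeV, the experimental value quoted in Ref.~\cite{Liu}. We also use 97~MeV, the threshold value of the width in the model of that work.

For $\Gamma_X=139$~MeV one has $\theta=45^\circ$, $\mathcal X_*=0.59$, and $\cot\theta=0.99$. For 97~MeV one has $\theta=35^\circ$, $\mathcal X_*=0.55$, and $\cot\theta=1.42$. Even at $\Gamma_X=249$~MeV, $\mathcal X_*$ is only $0.67$. A predominantly molecular $X(4160)$ produced through the loop thus gives a step. For a pure molecule with the nominal width, the step is about as steep below the threshold as above it, or steeper.

To obtain the size of the slopes, we take the cutoff loop of Ref.~\cite{Liu}. It corresponds to $\epsilon=4q^2$ and $d\sigma=q^2dq/(2\pi^2\omega)$ for $q<q_{\rm max}$, with $\omega=\sqrt{q^2+m^2}$. Changing the variable to $q/\omega$ gives
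\begin{equation}
g=\frac{L-\beta\arctan(v/\beta)}{8\pi^2},\qquad \kappa_0=\frac{2mL}{\pi},
\end{equation}
where $v=q_{\rm max}/\sqrt{q_{\rm max}^2+m^2}$, $L={\rm artanh}\,v$, and $\beta=\sqrt{x/s_X}$. For $\mathcal X=1$ we have $z=g$, and Eq.~(\ref{eq:chat}) becomes
\begin{equation}
\hat c_-+i\hat c_+=\frac{\pi}{m}\left[\frac{1}{\beta\arctan(v/\beta)}-\frac1L\right].
\label{eq:closed}
\end{equation}
The values are listed in Table~\ref{tab}. The slope below the threshold is $+(2.0\mbox{--}3.0)$~GeV$^{-1}$. Its sign is stable against an interfering amplitude as large as $80\%$ of the loop amplitude.

\begin{table}[t]
\caption{Slopes of Eq.~(\ref{eq:closed}), the $\DD$ rate of Eq.~(\ref{eq:circle}), and the tolerance of Eq.~(\ref{eq:rho}) for a pure molecule. The first two columns are in MeV and the next three in GeV$^{-1}$. The last row refers to the amplitude of Ref.~\cite{Liu}.}
\label{tab}
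\begin{ruledtabular}
\begin{tabular}{cccccc}
$q_{\rm max}$ & $\Gamma_X$ & $\hat c_-$ & $\hat c_+$ & $B_fn_1/N_L$ & $\varrho_*$\\
\hline
630 & 97 & $+2.4$ & $-1.2$ & 3.0 & 0.89\\
630 & 139 & $+2.0$ & $-1.4$ & 2.1 & 0.82\\
1000 & 97 & $+3.0$ & $-1.3$ & 4.1 & 0.91\\
1000 & 139 & $+2.6$ & $-1.6$ & 2.9 & 0.85\\
\hline
630 & 97 & $-5.1$ & $-6.1$ & -- & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now compare with Ref.~\cite{Liu}. There, as in Ref.~\cite{Wang}, $G$ multiplies a Breit--Wigner amplitude whose width contains the Flatt\'e term $|g_c|^2k\,\Theta(M-2m)/(8\pi M_X^2)$, with $g_c=(18927-5524i)$~MeV. The rest of the width at the threshold is $\Gamma_X=(65+32)$~MeV, the second part being due to $J/\psi\phi$.

Above the threshold, the term linear in $k$ comes only from the width. Below it, the step function leaves only the term from $G$. With $\kappa_0=395$~MeV this gives
\begin{align}
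\hat c_+&=-\frac{|g_c|^2\,\Gamma_X}{4\pi|x|^2}=-6.1~{\rm GeV}^{-1},\\
\hat c_-&=-\frac{2}{\kappa_0}=-5.1~{\rm GeV}^{-1},
\end{align}
so that the threshold is a peak. Comparison with Eq.~(\ref{eq:chat}) shows that $\hat c_-$ lacks the term $-2\,\re a_J$. Analyticity requires this term, since $k$ continues to $i\kappa$ rather than to zero~\cite{Flatte}. For $\mathcal X>\mathcal X_*$ it is positive and larger than $2/\kappa_0$. With the same cutoff and width, and with the pole held at the $X(4160)$, a pure molecule has the opposite slope below the threshold and a five times smaller slope above it.

This changes how a measurement should be read. Within the loop mechanism, a peak at 4224~MeV would exclude a quasibound state with $\mathcal X>\mathcal X_*$ as its origin. It would point instead to a virtual state~\cite{DGZ}, to a large non-$\DD$ component, or to a failure of the mechanism through strong direct production.

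For $\Lambda_b\to\DD\Lambda$, Eq.~(\ref{eq:main}) shows that any cusp in the $J/\psi\phi$ distribution implies a threshold enhancement of a definite minimum size, whatever the production mechanism. In the loop mechanism with one spin, $n_2/n_1=|\hat c_+|$. The widths above give $B_f\simeq1/3$ for $J/\psi\phi$, and Table~\ref{tab} then yields $n_1/N_L\simeq6\mbox{--}12$~GeV$^{-1}$. The term $n_1k$ is thus comparable to the $X(4160)$ part of the $J/\psi\phi$ distribution already at $k\simeq100$~MeV, about 5~MeV above the threshold. The Coulomb force matters there, since $\pi\alpha m=48$~MeV, and a fit should use Eq.~(\ref{eq:coul}).

The results differ in scope. Equations~(\ref{eq:main}) and (\ref{eq:abound}) rest only on unitarity and threshold analyticity. Equations~(\ref{eq:norm}) and (\ref{eq:step}) assume the amplitudes of Eq.~(\ref{eq:loopamp}), in which the production and the rescattering share one loop function. They need not hold if the source and the force have very different ranges. We have not fitted data, and we do not predict the strength of the $P_{cs}(4459)$. The soft photons from the $D_s^*$ decays make $n_2$ hard to measure, so Eq.~(\ref{eq:step}), which needs only the $J/\psi\phi$ distribution, is likely to be tested first.

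\section{Conclusions}
\label{sec:conc}

We have shown that the cusp in $\Lambda_b\to J/\psi\Lambda\phi$ and the threshold enhancement in $\Lambda_b\to\DD\Lambda$ obey an optimal inequality, which is independent of the $X(4140)$ and $P_{cs}(4459)$ amplitudes and of the number of coupled channels. When the $J/\psi\phi$ pair is produced through the $\DD$ loop, the two slopes of the cusp also give a lower bound on the absolute $\DD$ rate at the threshold.

In the same mechanism, a quasibound state with molecular weight above $1/(1+\cos\theta)$ gives a falling step for every form factor. This weight is $0.59$ for the nominal $X(4160)$. The signal to look for is therefore a step at 4224~MeV, and not a peak.

The derivations do not use the identity of the recoiling hadron. They apply equally to $B^+\to J/\psi\phi K^+$, where the samples are much larger. We suggest that amplitude analyses of both decays determine the two slopes at the $\DD$ threshold.

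\end{document}
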